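\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\per}{Per}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Distal mappings on continua]{Distal mappings on tree-like continua and plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equicontinuous map of a finite tree has a nonempty connected set of fixed points. We show that this remains true for distal maps of arbitrary tree-like continua, although these spaces need not have the fixed point property. In fact, the common fixed points of any distal group of homeomorphisms of a tree-like continuum form a nonempty continuum. In particular, every pointwise-periodic homeomorphism of a tree-like continuum has a fixed point, which Fugate and McLean proved in 1981 under additional hypotheses. We also solve the plane fixed point problem for distal maps: every distal map of a nonseparating plane continuum has a fixed point, whether or not it extends to a homeomorphism of the plane. On both classes of continua, it follows that a map has a fixed point if it is equicontinuous or, more generally, if its Ellis remainder consists of continuous functions.
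\end{abstract}

\maketitle

\section{Introduction}

This paper is about the fixed points of dynamically simple maps on topologically complicated continua. A \emph{map} is a continuous function, and a \emph{continuum} is a nonempty compact connected metric space.

\begin{definition}
Let $(X,d)$ be a compact metric space and let $f\colon X\longrightarrow X$ be a map.
\begin{enumerate}
\item $f$ is {\bf equicontinuous} if its iterates form an equicontinuous family, and {\bf distal} if $\inf_{n\geq0}d(f^n(x),f^n(y))>0$ whenever $x\neq y$.
\item $\fix(f)$ and $\per(f)$ are the sets of fixed and of periodic points. We call $f$ {\bf pointwise-periodic} if $\per(f)=X$, and {\bf periodic} if some iterate of $f$ is the identity.
\item The {\bf Ellis remainder} $E(X,f)^*$ is the set of pointwise limits $f^u=u\text{-}\lim_n f^n$, where $u$ ranges over the nonprincipal ultrafilters on $\mathbb N$.
\item A group $G$ of homeomorphisms of $X$ is {\bf distal} if $\inf_{g\in G}d(gx,gy)>0$ whenever $x\neq y$. Its set of common fixed points is $\fix(G)$.
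\end{enumerate}
\end{definition}

Equicontinuous surjections and pointwise-periodic maps are distal. Every distal map is a homeomorphism that generates a distal group.

Our starting point is the following theorem of Acosta and Fern\'andez-Bret\'on, which extends work of Bruckner and Ceder on arcs. We keep their labels.

\begin{theorem}[Part of {\cite[Theorem 1.8]{AF}}]\label{thm:AF}
For a map $f$ of a finite tree $X$, the following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $f$ is equicontinuous;
\item[\emph{(b)}] $f$ is periodic on $\bigcap_m f^m[X]$;
\item[\emph{(d)}] $\per(f)=\bigcap_m f^m[X]$;
\item[\emph{(f)}] all the sets $\fix(f^n)$ are connected;
\item[\emph{(g)}] $\per(f)$ is connected;
\item[\emph{(h)}] all elements of $E(X,f)^*$ are continuous.
\end{enumerate}
\end{theorem}

They show that the equivalences break down on dendrites, and they ask about extensions to continua that are not locally connected \cite[Section 4]{AF}. We prove that the implications from the dynamical conditions (a), (b), (d), (h) to the topological conditions (f), (g) hold on every continuum that can be approximated by trees.

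\begin{definition}
A continuum is {\bf tree-like} if, for every $\varepsilon>0$, it has a map into a finite tree with all fibres of diameter less than $\varepsilon$. It is {\bf arc-like} if the trees can be taken to be arcs. A continuum $X\subseteq\mathbb R^2$ is {\bf nonseparating} if $\mathbb R^2\setminus X$ is connected.
\end{definition}

In this generality the first issue is whether fixed points exist at all. Bellamy \cite{Bellamy} constructed a tree-like continuum with a fixed-point-free map, and there are examples in which the map is a homeomorphism \cite{FMo}. Two commuting homeomorphisms of an arc-like continuum need not have a common fixed point \cite{Boronski}. Positive results usually restrict the space, by asking that it be hereditarily decomposable \cite{Manka} or uniquely arcwise connected \cite{ShiYe,Vejnar}. The earlier result closest to ours restricts the dynamics instead. It extends a theorem of P.~A.~Smith on periodic maps.

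\begin{theorem}[Fugate and McLean \cite{FM}]\label{thm:FM}
If $G$ is a compact group of homeomorphisms of a tree-like continuum, then $\fix(G)$ is a nonempty continuum.
\end{theorem}

Fugate and McLean also considered pointwise-periodic homeomorphisms, which need not belong to any compact group, and found sufficient conditions for them to have a fixed point. To our knowledge the general pointwise-periodic case has remained open.

A related question is the classical plane fixed point problem: does every map of a nonseparating plane continuum into itself have a fixed point? See \cite{Bing,BFMOT}. Cartwright and Littlewood \cite{CL} and Bell \cite{Bell} gave an affirmative answer for homeomorphisms that extend to homeomorphisms of the plane, and \cite{BFMOT} treats wider classes of maps of the plane. These theorems depend on a good extension of the map outside the continuum. Our hypothesis concerns only the dynamics on the continuum itself.

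\begin{mainthm}\label{main}\hfill
\begin{enumerate}
\item[\emph{(A)}] If $G$ is a distal group of homeomorphisms of a tree-like continuum, then $\fix(G)$ is a nonempty continuum.
\item[\emph{(B)}] Every distal map of a nonseparating plane continuum has a fixed point.
\end{enumerate}
\end{mainthm}

For maps that need not be injective or surjective we obtain the following.

\begin{corollary}\label{cor:maps}
Let $X$ be a tree-like continuum or a nonseparating plane continuum, and let $f\colon X\longrightarrow X$ be a map. Suppose that $f$ is distal on $\bigcap_m f^m[X]$, or that $f$ satisfies one of the conditions \emph{(a)}, \emph{(b)}, \emph{(d)}, \emph{(h)}. Then $f$ has a fixed point. If $X$ is tree-like, then $f$ also satisfies \emph{(f)} and \emph{(g)}.
\end{corollary}

The equivalence of (b) and (d) extends as well. A continuum is \emph{irreducible about} a subset if no proper subcontinuum contains that subset. Finite trees, arc-like continua and indecomposable continua are all irreducible about finite sets \cite[Chapters 11 and 12]{Nadler}. The next statement is an analogue of Montgomery's theorem for manifolds \cite{Montgomery}, and it applies, for example, to the pseudo-arc.

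\begin{corollary}\label{cor:periodic}
Let $X$ be a tree-like continuum that is irreducible about a finite set. Then every group of homeomorphisms of $X$ with all orbits finite is finite. In particular, every pointwise-periodic map of $X$ is periodic.
\end{corollary}

\begin{remark}\hfill
\begin{enumerate}
\item Part (A) contains Theorem~\ref{thm:FM} and settles the pointwise-periodic case. No algebraic assumption is made on $G$. It is a counterpart of Hahn's fixed point theorem for distal affine actions on compact convex sets \cite{Hahn}.
\item In part (B) the continuum may have interior, and the fixed point set may be disconnected (Example~\ref{ex:plane}). We make no claim about arbitrary maps of plane continua.
\item Even pointwise-periodic maps of planar tree-like continua need not be equicontinuous. Example~\ref{ex:fan} shows this, and answers the first question in \cite[Problem 4.6]{AF} in the negative.
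\end{enumerate}
\end{remark}

In Section~2 we use a Baire category argument to attach to a distal action a finite graph on which the group acts. On a tree-like continuum the natural map to this graph lifts to a tree, and this proves (A). In Section~3 we prove (B). There the map need not lift, and we control the obstruction by means of complementary domains and finite-order automorphisms of free groups. The corollaries are deduced at the end of that section. Section~4 contains examples and questions.

\section{Distality and invariant splittings}

\subsection{Basic lemmas and definitions}

We first list the known results used in this section. \emph{Invariant} always means invariant under the whole group.

\begin{proposition}\label{prop:tree}
Let $X$ be a tree-like continuum.
\begin{enumerate}
\item[\emph{(1)}] Every subcontinuum of $X$ is tree-like, and any two points of $X$ lie in a smallest subcontinuum \cite{Nadler}.
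\item[\emph{(2)}] Every map from $X$ to a finite graph is null-homotopic \cite{CC}.
\item[\emph{(3)}] Every image of $X$ under an open map is tree-like \cite{McLean}.
\end{enumerate}
\end{proposition}

\begin{proposition}[See \cite{Auslander,Furstenberg}]\label{prop:distal}
Let a group act distally on a compact metric space.
\begin{enumerate}
\item[\emph{(1)}] Every orbit closure is minimal, and every factor is distal.
\item[\emph{(2)}] If the action is minimal, then every factor map is open.
\item[\emph{(3)}] If the action is minimal and the space is not a point, then it has an equicontinuous factor that is not a point.
\end{enumerate}
\end{proposition}

The next lemma is also known; compare \cite{AGW}. We include the proof because the lemma is used repeatedly.

\begin{lemma}\label{lem:finite}
Let a finitely generated group $G$ act distally on a compact metric space $Y$. Then every clopen set $C\subseteq Y$ has finitely many translates. Hence every finite clopen partition of $Y$ has a finite clopen refinement that is permuted by $G$.
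\end{lemma}
\begin{proof}
The coding $y\mapsto(1_C(gy))_{g\in G}$ is a factor map onto a closed set $Z\subseteq\{0,1\}^G$, on which $G$ acts by $(hz)(g)=z(gh)$. This action is distal, and it suffices to show that $Z$ is finite.

Fix a finite symmetric generating set, and let $G_r$ be the ball of radius $r$ in $G$. If $Z$ is infinite, then for each $r$ there are distinct $z,z'\in Z$ that agree on $G_r$. Let $g=s_n\cdots s_1$ be a shortest word at which they differ, so that $n>r$. The points $gz$ and $gz'$ differ at the identity. For $1\leq k\leq n$, put $h_k=(s_n\cdots s_{n-k+1})^{-1}\in G_k$. Then $h_kgz$ and $h_kgz'$ agree on $G_{k-1}$.

Let $r\to\infty$ along a subsequence for which $gz$ and $gz'$ converge and each $h_k$ is eventually constant. The two limits are distinct, and their translates by $h_k$ agree on $G_{k-1}$ for every $k$. This contradicts distality.
\end{proof}

\begin{definition}
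A minimal set $M$ is {\bf stable} if every neighbourhood of $M$ contains the closure of an invariant open neighbourhood of $M$.
\end{definition}

The following is an instance of Fort's theorem on semicontinuous set-valued functions \cite{Fort}.

\begin{lemma}\label{lem:stable}
If $G$ acts distally on a compact metric space $Y$, then the points with stable orbit closure are dense in $Y$.
\end{lemma}
\begin{proof}
Take a countable base closed under finite unions. For each $U$ in it, the set $F_U=\{y\mid Gy\subseteq\overline U\}$ is closed and invariant. By Baire's theorem, the points that lie in none of the boundaries $\partial F_U$ are dense. Let $x$ be such a point, and let $W$ be a neighbourhood of $M=\overline{Gx}$. Choose $U$ with $M\subseteq U$ and $\overline U\subseteq W$. Then $x\in F_U$, so $x$ lies in the interior $O$ of $F_U$. The invariant open set $O$ meets the minimal set $M$, and therefore contains it. Finally, $\overline O\subseteq W$.
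\end{proof}

\subsection{Splittings and their graphs}

\begin{definition}
Let $G$ act on a continuum $Y$. A {\bf splitting} consists of
\begin{enumerate}
\item two closed invariant sets $A$ and $B$ whose interiors cover $Y$;
\item finite partitions $\cA$, $\cB$, $\cE$ of $A$, $B$, $A\cap B$, respectively, into nonempty relatively clopen sets, each partition being permuted by $G$.
\end{enumerate}
We require that each member of $\cE$ lie in one member of $\cA$ and in one member of $\cB$. The {\bf graph} $\Gamma$ of the splitting has vertex set $\cA\sqcup\cB$ and edge set $\cE$, and each edge joins the two vertices that contain it.
\end{definition}

Parametrize every edge by $[0,1]$, from its end in $\cA$ to its end in $\cB$. Each $g\in G$ induces an automorphism $g_\Gamma$ of $\Gamma$ that preserves the two types of vertices and the parameters.

Let $\mathcal T$ be the set of maps $t\colon Y\longrightarrow[0,1]$ that equal $0$ on $Y\setminus B$ and $1$ on $Y\setminus A$. This set is convex, and it is nonempty by Urysohn's lemma. For $t\in\mathcal T$ define $\varphi_t\colon Y\longrightarrow\Gamma$ as follows. A point of $Y\setminus B$ or of $Y\setminus A$ is sent to the vertex that contains it. A point $y\in E\in\cE$ is sent to the point of the edge $E$ with parameter $t(y)$. Then $\varphi_t(y)$ is jointly continuous in $t$ and $y$, and
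\begin{equation}\label{eq:equiv}
\varphi_t(gy)=g_\Gamma(\varphi_{t\circ g}(y)).
\end{equation}
All the maps $\varphi_t$ are homotopic, and we write $\varphi$ for any one of them. Thus $\varphi\circ g\simeq g_\Gamma\circ\varphi$. The graph $\Gamma$ is connected, since the connected set $\varphi[Y]$ meets each of its components.

\begin{lemma}\label{lem:exists}
Let a finitely generated group $G$ act distally on a continuum $Y$. Let $M$ be a disconnected stable minimal set, and let $P\subseteq Y\setminus M$ be finite. Then there is a splitting such that $A\cap M=\varnothing$, $B\cap P=\varnothing$, and no member of $\cB$ is invariant. Moreover:
\begin{enumerate}
\item[\emph{(1)}] if $Y$ has no proper invariant subcontinuum, we can arrange that $G$ fixes no vertex of $\Gamma$;
\item[\emph{(2)}] if $P=\{a,b\}$ and $Y$ is irreducible about $P$, we can arrange that $a$ and $b$ lie in different members of $\cA$.
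\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, $M$ has a clopen partition $M_1,\ldots,M_r$ that is permuted by $G$, with $r\geq2$. By minimality no $M_i$ is invariant. Choose pairwise disjoint open sets $W_i\supseteq M_i$ that miss $P$. Take them so small that, for each $s$ in a finite symmetric generating set, $s[W_i]$ meets $W_k$ only if $s[M_i]=M_k$. By stability there are invariant open sets $O'$ and $O$ with
$$
M\subseteq O',\qquad \overline{O'}\subseteq O,\qquad \overline O\subseteq W_1\cup\cdots\cup W_r.
$$
Put $A=Y\setminus O'$, $B=\overline O$ and $\cB=\{B\cap W_i\mid i\leq r\}$. The group permutes $\cB$ in the same way as it permutes the sets $M_i$. Any finite clopen partition $\cA$ of $A$ that is permuted by $G$ now gives a splitting, with $\cE$ the family of nonempty intersections of a member of $\cA$ and a member of $\cB$.

The components of $A$ are proper subcontinua of $Y$. In case (1), each component is therefore moved off itself by some $g\in G$, and so it has a clopen neighbourhood $C$ in $A$ with $g[C]\cap C=\varnothing$. Cover $A$ by finitely many such sets, and use Lemma~\ref{lem:finite} to choose $\cA$ refining this cover. In case (2), the points $a$ and $b$ lie in different components of $A$. A clopen subset of $A$ separates them, and Lemma~\ref{lem:finite} applies again.
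\end{proof}

\begin{lemma}\label{lem:lift}
Consider a splitting for which $\varphi$ is null-homotopic. Then $G$ fixes a vertex of $\Gamma$. If, in addition, two points of $\fix(G)\setminus B$ lie in different members of $\cA$, then $G$ fixes a vertex in $\cB$.
\end{lemma}
\begin{proof}
Let $\widetilde\Gamma$ be the universal cover of $\Gamma$, a locally finite tree with edges of length $1$. The map $(t,y)\mapsto\varphi_t(y)$ is null-homotopic on the connected space $\mathcal T\times Y$, so it has a lift $(t,y)\mapsto\widetilde\varphi_t(y)$. By \eqref{eq:equiv} and uniqueness of lifts, each $g_\Gamma$ has a lift $\widetilde g$ such that
\begin{equation}\label{eq:lift}
\widetilde\varphi_t(gy)=\widetilde g(\widetilde\varphi_{t\circ g}(y))\qquad\text{for all }t\text{ and }y.
\end{equation}
Let $S$ be the closure of $\bigcup_t\widetilde\varphi_t[Y]$. Changing $t$ moves $\widetilde\varphi_t(y)$ within a single edge, so $S$ is a compact subtree. Since $t\mapsto t\circ g$ is a bijection of $\mathcal T$, equation \eqref{eq:lift} gives $\widetilde g[S]=S$. Hence every $\widetilde g$ fixes the centre of $S$, that is, the common midpoint of its longest arcs. If the centre is interior to an edge, then both ends of that edge are fixed, because the types of vertices are preserved. Projecting to $\Gamma$ proves the first assertion.

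Let $a,b$ be as in the second assertion. Then $\widetilde\varphi_t(a)$ and $\widetilde\varphi_t(b)$ are distinct vertices of type $\cA$ that do not depend on $t$. By \eqref{eq:lift}, every $\widetilde g$ fixes them, and so it fixes the arc between them pointwise. This arc contains a vertex of type $\cB$.
\end{proof}

\subsection{Tree-like continua}

\begin{lemma}\label{lem:nominimal}
A tree-like continuum $M$ with a minimal distal action is a point.
\end{lemma}
\begin{proof}
Otherwise $M$ has a nontrivial equicontinuous factor, which is a homogeneous space of a compact group. By the Peter--Weyl theorem, this space has as a further factor a nontrivial orbit $N$ of a finite-dimensional representation. Then $N$ is a compact connected manifold of positive dimension, so it contains a simple closed curve. On the other hand, $M\longrightarrow N$ is open by Proposition~\ref{prop:distal}, so $N$ is tree-like by Proposition~\ref{prop:tree}. This is a contradiction.
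\end{proof}

\begin{theorem}\label{thm:A}
If $G$ acts distally on a tree-like continuum $X$, then $\fix(G)$ is a nonempty continuum.
\end{theorem}
\begin{proof}
The set $\fix(G)$ is the directed intersection of the sets $\fix(H)$, where $H$ ranges over the finitely generated subgroups. A directed intersection of continua is a continuum, so we may assume that $G$ is finitely generated. By Lemma~\ref{lem:nominimal}, every minimal set is either a fixed point or disconnected.

Suppose that $\fix(G)=\varnothing$. By Zorn's lemma there is an invariant subcontinuum $Y$ with no proper invariant subcontinuum. Lemma~\ref{lem:stable}, applied to $Y$, gives a stable minimal set, which must be disconnected. By Lemma~\ref{lem:exists}(1), $Y$ has a splitting with no fixed vertex. Its map $\varphi$ is null-homotopic by Proposition~\ref{prop:tree}, and this contradicts Lemma~\ref{lem:lift}.

Now take $a,b\in\fix(G)$, and let $Y$ be the smallest subcontinuum containing them. It is invariant, and it suffices to prove that $Y\subseteq\fix(G)$. If not, Lemma~\ref{lem:stable} gives a point of $Y\setminus\fix(G)$ whose orbit closure $M$ is stable in $Y$. The set $M$ is disconnected and misses $\{a,b\}$. By Lemma~\ref{lem:exists}(2), there is a splitting of $Y$ in which $a$ and $b$ lie outside $B$ and in different members of $\cA$, while no member of $\cB$ is invariant. This contradicts the second assertion of Lemma~\ref{lem:lift}.
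\end{proof}

\section{Plane continua and the Ellis remainder}

An invariant subcontinuum of a nonseparating plane continuum may separate the plane, and then $\varphi$ need not be null-homotopic. To handle this we use three further results.

\begin{proposition}\label{prop:tools}\hfill
\begin{enumerate}
\item[\emph{(1)}] \emph{(Brouwer; see \cite{Franks}.)} An orientation-preserving homeomorphism of the plane that has a recurrent point has a fixed point.
\item[\emph{(2)}] \emph{(McMahon and Wu \cite{MW}.)} For a minimal distal homeomorphism of a compact metric space, the map onto the maximal equicontinuous factor has connected fibres.
\item[\emph{(3)}] \emph{(Culler \cite{Culler}.)} Let $R$ be a finite connected graph, and let $s\colon R\longrightarrow R$ satisfy $s^N\simeq\mathrm{id}$, where $N\geq1$. Then there are a finite graph $R'$, a homotopy equivalence $k\colon R\longrightarrow R'$ and a homeomorphism $s'$ of $R'$ with $(s')^N=\mathrm{id}$ and $k\circ s\simeq s'\circ k$.
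\end{enumerate}
\end{proposition}

\subsection{Lakes and maps into graphs}

Let $Q\subseteq\mathbb R^2$ be a continuum. A \emph{lake} of $Q$ is a bounded component of $\mathbb R^2\setminus Q$; every lake is homeomorphic to the plane. Let $\widehat Q$ be the union of $Q$ and its lakes, which is a nonseparating continuum. Choose a point $z_D$ in each lake $D$. For a finite set $\cL$ of lakes, put
$$
Q_\cL=\widehat Q\setminus\bigcup\cL,
$$
and fix a homotopy equivalence
$$
j_\cL\colon\mathbb R^2\setminus\{z_D\mid D\in\cL\}\longrightarrow R_\cL
$$
to a finite graph. The group $\pi_1(R_\cL)$ is free of rank $|\cL|$.

We use \v Cech cohomology with integer coefficients, so that $H^1(Z)$ is the group of homotopy classes of maps $Z\longrightarrow\mathbb S^1$. For compact $Z\subseteq\mathbb R^2$, Alexander duality says that this group is free abelian, with one generator for each bounded complementary domain. The generator for a lake $D$ is the class $\theta_D$ of $y\mapsto(y-z_D)/|y-z_D|$. In particular, $j_\cL$ induces an isomorphism $H^1(R_\cL)\longrightarrow H^1(Q_\cL)$.

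\begin{lemma}\label{lem:shape}
Let $\Gamma$ be a finite connected graph.
\begin{enumerate}
\item[\emph{(1)}] Every map $Q\longrightarrow\Gamma$ extends to $Q_\cL$ for some finite $\cL$.
\item[\emph{(2)}] Every map $Q_\cL\longrightarrow\Gamma$ is homotopic to $\alpha\circ j_\cL$ for some map $\alpha\colon R_\cL\longrightarrow\Gamma$.
\item[\emph{(3)}] If $\alpha,\alpha'\colon R_\cL\longrightarrow\Gamma$ satisfy $\alpha\circ j_\cL\simeq\alpha'\circ j_\cL$ on $Q$, then $\alpha\simeq\alpha'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be an open neighbourhood of a plane continuum $Z$. The complement of $U$ in the sphere is compact, so it meets only finitely many complementary domains of $Z$. In each of them it lies in the interior of a closed disc. Removing the interiors of these discs leaves a compact connected surface $S$ with $Z\subseteq S\subseteq U$. We may use any finite number of additional domains, and we may require each disc to contain the corresponding point $z_D$ or $\infty$.

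Since $\Gamma$ is an absolute neighbourhood retract, maps and homotopies into $\Gamma$ extend from compact sets to neighbourhoods, and hence to such surfaces.

For (1), take $Z=Q$. Then $S\supseteq Q_\cL$, where $\cL$ is the set of lakes used. For (2), take $Z=Q_\cL$ and use all of its complementary domains. Then $j_\cL$ is a homotopy equivalence on $S$. For (3), take $Z=Q$ and use at least the lakes in $\cL$. Then $j_\cL$ maps $\pi_1(S)$ onto $\pi_1(R_\cL)$, so $\alpha$ and $\alpha'$ induce conjugate homomorphisms of fundamental groups. They are homotopic because $\Gamma$ is aspherical.
\end{proof}

\subsection{Distal maps of plane continua}

Throughout this subsection we suppose, for a contradiction, that $f$ is a fixed-point-free distal homeomorphism of a nonseparating plane continuum $X$.

The boundary $\partial X$ is a continuum because the sphere is unicoherent, and it is invariant by invariance of domain. Choose an invariant continuum $Q\subseteq\partial X$ that has no proper invariant subcontinuum. The lakes of $Q$ are contained in $X$. They are exactly the components of $X\setminus Q$ that are open in $\mathbb R^2$, since such a component is also closed in $\mathbb R^2\setminus Q$. By invariance of domain, $f$ permutes the lakes. All points are recurrent, so every lake is periodic. Since $Q\subseteq\partial X$,
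\begin{equation}\label{eq:outer}
Q\text{ is the boundary of its unbounded complementary domain.}
\end{equation}

\begin{lemma}\label{lem:sign}
For every lake $D$ we have $f^*\theta_{f[D]}=\pm\theta_D$ on $\widehat Q\setminus D$. If $f[D]=D$, then the sign is negative.
\end{lemma}
\begin{proof}
The first assertion holds because $\theta_D$ generates $H^1(\widehat Q\setminus D)\cong\mathbb Z$. Suppose that $f[D]=D$. Since $H^1(\widehat Q)=H^2(\widehat Q)=0$, there are isomorphisms
$$
H^1(\widehat Q\setminus D)\cong H^2(\widehat Q,\widehat Q\setminus D)\cong H^2_c(D)
$$
that commute with $f^*$. A positive sign would therefore mean that $f$ preserves the orientation of $D$. Proposition~\ref{prop:tools}(1) would then give a fixed point in $D$.
\end{proof}

\begin{lemma}\label{lem:notmin}
The restriction of $f$ to $Q$ is not minimal.
\end{lemma}
\begin{proof}
Suppose that it is. Since $Q$ is connected, every power $f^n$, $n\geq1$, is minimal on $Q$. The boundary of a lake is invariant under some power, so it equals $Q$. Together with \eqref{eq:outer}, this shows that no proper closed subset $Z$ of $Q$ separates the plane. Hence $H^1(Z)=0$ for all such $Z$.

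Let $\pi\colon Q\longrightarrow K$ be the maximal equicontinuous factor. It is a rotation of a compact connected abelian group, and $K$ is nontrivial by Proposition~\ref{prop:distal}(3). If $\chi$ is a character of $K$ with $\chi\circ\pi=e^{iv}$ for a real-valued map $v$, then $v\circ f-v$ is constant by connectedness. The constant is zero because $v$ is bounded. Thus $v$ is constant by minimality, and $\chi$ is trivial. So the dual group of $K$ embeds in the free abelian group $H^1(Q)$, and $K$ is a product of circles.

Let $\psi\colon Q\longrightarrow\mathbb S^1$ be $\pi$ followed by a coordinate projection. Its class in $H^1(Q)$ is nonzero and is fixed by $f^*$. By Proposition~\ref{prop:tools}(2), $\psi$ has connected fibres. The preimages of the upper and lower closed half circles are therefore proper subcontinua of $Q$ whose intersection has exactly two components. The Mayer--Vietoris sequence gives $H^1(Q)\cong\mathbb Z$. Thus $Q$ has exactly one lake $D$, and $f^*\theta_D=\theta_D$. This contradicts Lemma~\ref{lem:sign}.
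\end{proof}

By Lemma~\ref{lem:stable}, $Q$ has a stable minimal set. It is not $Q$, by Lemma~\ref{lem:notmin}, so it is disconnected by the choice of $Q$. Lemma~\ref{lem:exists}(1) now gives a splitting of $Q$ such that
\begin{equation}\label{eq:free}
f_\Gamma\text{ fixes no vertex of }\Gamma.
\end{equation}
From now on $A$, $B$, $\cA$ and $\cB$ stay fixed. We shall only refine $\cE$, which preserves \eqref{eq:free}.

Call a lake $D$ \emph{crossing} if $\partial D$ is contained neither in $A$ nor in $B$. The map $f$ permutes the crossing lakes. The next lemma says that the graph of a suitable refinement detects any finite set of them.

\begin{lemma}\label{lem:cross}
Let $\cL$ be a finite set of crossing lakes. After refining $\cE$, there is a map $\beta\colon\Gamma\longrightarrow R_\cL$ with $\beta\circ\varphi\simeq j_\cL$ on $Q$.
\end{lemma}
\begin{proof}
For $D\in\cL$, a small disc around a point of $\partial D\setminus A$ misses $A$. It meets $D$ and, by \eqref{eq:outer}, it meets the unbounded complementary domain of $Q$. So all the points $z_D$ lie in the unbounded component of $\mathbb R^2\setminus A$. Join them to $\infty$ by arcs that miss $A$. Each complementary domain of the union of these arcs is simply connected. Hence $j_\cL$ has a lift $j_A\colon A\longrightarrow\widetilde R$ to the universal cover of $R_\cL$. In the same way it has a lift $j_B\colon B\longrightarrow\widetilde R$.

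On $A\cap B$ we have $j_A(y)=c(y)j_B(y)$, where $c$ is a locally constant function with values in the deck group. By Lemma~\ref{lem:finite}, we can refine $\cE$ so that $c$ has a constant value $c_E$ on each $E\in\cE$.

Fix $o\in\widetilde R$ and paths $\gamma_E\colon[0,1]\longrightarrow\widetilde R$ from $o$ to $c_Eo$. Let $\beta$ map each edge $E$ along the projection of $\gamma_E$. Write $\varphi=\varphi_t$. Then $\beta\circ\varphi$ has lifts $k_A$ on $A$ and $k_B$ on $B$, which are equal to $o$ outside $A\cap B$ and are given on $E\in\cE$ by
$$
k_A(y)=\gamma_E(t(y)),\qquad k_B(y)=c_E^{-1}\gamma_E(t(y)).
$$
In the tree $\widetilde R$, deform $j_A$ to $k_A$ and $j_B$ to $k_B$ along geodesics at constant speed. On $E$ these two homotopies differ by the deck transformation $c_E$. Their projections therefore agree on $A\cap B$, and together they form a homotopy from $j_\cL$ to $\beta\circ\varphi$.
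\end{proof}

\begin{theorem}\label{thm:B}
Every distal homeomorphism of a nonseparating plane continuum has a fixed point.
\end{theorem}
\begin{proof}
We keep the notation above and contradict \eqref{eq:free}.

\smallskip
\noindent{\bf Step 1: Factoring $\varphi$ through finitely many crossing lakes.}
If there are at least two crossing lakes, let $\cL_0$ consist of two of them. Otherwise let $\cL_0$ be the set of all crossing lakes. Refine $\cE$ by Lemma~\ref{lem:cross}, so that $\beta_0\circ\varphi\simeq j_{\cL_0}$ for some map $\beta_0$. From now on $\Gamma$ and $\varphi$ refer to this splitting.

By Lemma~\ref{lem:shape}(1), $\varphi$ extends to some $Q_\cL$. On $A$, sliding along edges deforms $\varphi$ to a locally constant map, so $\varphi$ is null-homotopic on $A$. The same is true on $B$. If $D$ is not crossing, then $\varphi$ is therefore null-homotopic on $\partial D$, and it extends over $\overline D$ by the homotopy extension theorem. So we may assume that $\cL$ consists of crossing lakes. Since lakes are periodic, we may enlarge $\cL$ to a finite $f$-invariant set of crossing lakes that contains $\cL_0$.

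Write $j=j_\cL$ and $R=R_\cL$. By Lemma~\ref{lem:shape}(2), there is a map $\alpha\colon R\longrightarrow\Gamma$ with $\varphi\simeq\alpha\circ j$ on $Q$. Let $H=\alpha_*\pi_1(R)$. If $H$ is trivial, then $\varphi$ is null-homotopic, and Lemma~\ref{lem:lift} contradicts \eqref{eq:free}. So $H$ is nontrivial, and $\cL\neq\varnothing$.

If $|\cL|\geq2$, then $H$ is nonabelian. Indeed, in this case $|\cL_0|=2$, and $j_{\cL_0}\simeq p\circ j$ for a map $p\colon R\longrightarrow R_{\cL_0}$ that is onto on fundamental groups. Lemma~\ref{lem:shape}(3) gives $\beta_0\circ\alpha\simeq p$, so $H$ maps onto a free group of rank two.

\smallskip
\noindent{\bf Step 2: A periodic model with a fixed point.}
The set $Q_\cL$ is invariant. By Lemma~\ref{lem:shape}(2), there is a map $s\colon R\longrightarrow R$ with $j\circ f\simeq s\circ j$ on $Q_\cL$.

Apply Lemma~\ref{lem:cross} to $\cL$. It gives a further refinement, with graph $\Gamma'$ and map $\varphi'$, such that $j\simeq\beta'\circ\varphi'$ on $Q$ for some $\beta'$. Choose $N\geq1$ so that $f^N$ acts trivially on both $\Gamma$ and $\Gamma'$. On $Q$ we have
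$$
s^N\circ j\simeq j\circ f^N\simeq\beta'\circ\varphi'\circ f^N\simeq\beta'\circ\varphi'\simeq j.
$$
By Lemma~\ref{lem:shape}(3), $s^N\simeq\mathrm{id}$. By Proposition~\ref{prop:tools}(3), we may replace $R$ by a homotopy equivalent graph, adjusting $j$ and $\alpha$ accordingly, so that $s$ is a homeomorphism with $s^N=\mathrm{id}$.

The isomorphism $j^*$ identifies $s^*$ on $H^1(R)$ with $f^*$ on $H^1(Q_\cL)$. By Lemma~\ref{lem:sign}, the latter is a signed permutation of the basis $\{\theta_D\mid D\in\cL\}$, and its diagonal entries are all $0$ or $-1$. The Lefschetz number of $s$ is thus at least $1$, so $s$ has a fixed point. Let $\widetilde s$ be a lift of $s$ to the universal cover that has a fixed point. Then $\widetilde s^{\,N}=\mathrm{id}$.

\smallskip
\noindent{\bf Step 3: A fixed vertex.}
On $Q$ we have
$$
f_\Gamma\circ\alpha\circ j\simeq f_\Gamma\circ\varphi\simeq\varphi\circ f\simeq\alpha\circ s\circ j,
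$$
so $f_\Gamma\circ\alpha\simeq\alpha\circ s$ by Lemma~\ref{lem:shape}(3). Regard the fundamental groups as deck groups. Lifting this homotopy, we obtain a lift $\widetilde f$ of $f_\Gamma$ to the tree $\widetilde\Gamma$ such that
\begin{equation}\label{eq:conj}
\widetilde f\,\alpha_*(\gamma)\,\widetilde f^{-1}=\alpha_*(\widetilde s\,\gamma\,\widetilde s^{\,-1})\qquad\text{for all }\gamma\in\pi_1(R).
\end{equation}
The power $w=\widetilde f^N$ is a deck transformation, since $f_\Gamma^N=\mathrm{id}$. By \eqref{eq:conj} and $\widetilde s^{\,N}=\mathrm{id}$, it commutes with $H$. We claim that $w=1$.

In a free group the centralizer of a nontrivial element is cyclic. This proves the claim when $|\cL|\geq2$, because $H$ is then nonabelian. If $|\cL|=1$, then $H$ is generated by an element $h\neq1$, and $s$ acts by $-1$ on $\pi_1(R)\cong\mathbb Z$, by Lemma~\ref{lem:sign}. Thus $\widetilde fh\widetilde f^{-1}=h^{-1}$. If $w\neq1$, then $w^k=h^l$ for some nonzero integers $k$ and $l$. But $\widetilde f$ commutes with $w$, so $h^l=h^{-l}$, which is impossible. The claim follows.

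Thus $\widetilde f$ has finite order. It fixes the centre of the subtree spanned by one of its orbits. Since it preserves the types of vertices, it fixes a vertex. Then $f_\Gamma$ fixes a vertex too, contrary to \eqref{eq:free}.
\end{proof}

\subsection{The Ellis remainder and the proofs of the main results}

The Ellis remainder is a compact right-topological semigroup. It therefore contains idempotents and has a minimal ideal, which is a union of groups \cite{Auslander}.

\begin{proof}[Proof of Main Theorem~\ref{main}]
Part (A) is Theorem~\ref{thm:A}. For (B), we recall why a distal map $f$ generates a distal group. An idempotent $e\in E(X,f)^*$ takes the same value at $x$ and at $e(x)$, so distality forces $e$ to be the identity. Hence $f$ is onto, and so it is a homeomorphism. Its negative powers are pointwise limits of positive powers, so the group it generates is distal. Now apply Theorem~\ref{thm:B}.
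\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
It suffices to find a continuum $Y$, with $\per(f)\subseteq Y\subseteq X$ and $f[Y]\subseteq Y$, on which $f$ is distal and which is nonseparating in the planar case. The Main Theorem then applies to every power of $f\upharpoonright Y$. In the tree-like case, $\per(f)$ is the union of the continua $\fix(f^n)$, all of which contain $\fix(f)$, so it is connected.

First let $Y=\bigcap_m f^m[X]$, so that $f[Y]=Y$. Under (b) or (d), every pair of points of $Y$ is periodic, so $f$ is distal on $Y$. Under (a), $f$ is nonexpansive for the compatible metric $\sup_{n\geq0}d(f^n(x),f^n(y))$. A nonexpansive surjection of a compact metric space is an isometry, so $f$ is again distal on $Y$.

Suppose that $f$ is distal on $Y$ and that $X$ is a nonseparating plane continuum. Any map $\theta\colon Y\longrightarrow\mathbb S^1$ extends to a neighbourhood of $Y$, and this neighbourhood contains some $f^m[X]$. Then $\theta\circ f^m$ is defined on $X$, so it is null-homotopic. As $f^m$ restricts to a homeomorphism of $Y$, the map $\theta$ is null-homotopic. Thus $H^1(Y)=0$, and $Y$ is nonseparating.

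Finally, assume (h). Each element of $E(X,f)^*$ commutes with the iterates of $f$ and, being continuous, with their pointwise limits. So $E(X,f)^*$ is commutative, and its minimal ideal is a group $I$. The identity $e$ of $I$ is a retraction onto the continuum $Y=e[X]$. We have $f[Y]\subseteq Y$, and $H^1(Y)=0$ in the planar case. On a periodic orbit $e$ acts as an idempotent permutation, so $\per(f)\subseteq Y$. If $x,y\in Y$ satisfy $\inf_n d(f^n(x),f^n(y))=0$, then $g(x)=g(y)$ for some $g\in E(X,f)^*$. Applying the inverse of $g\circ e$ in $I$ gives $x=y$. So $f$ is distal on $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
A group $G$ with all orbits finite is distal, since each pair of points has a finite orbit. Let $X$ be irreducible about the finite set $P$. The pointwise stabilizer $H$ of $P$ has finite index in $G$. By Theorem~\ref{thm:A}, $\fix(H)$ is a continuum containing $P$, so it equals $X$. Thus $H$ is trivial and $G$ is finite.
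\end{proof}

\section{Examples and open problems}

\subsection{The harmonic fan}

The \emph{harmonic fan} is the cone over $\{0\}\cup\{1/k\mid k\in\mathbb N\}$. It is both tree-like and a nonseparating plane continuum. An arc $J$ is \emph{$f$-expanding} if $J\subsetneq f^n[J]$ for some $n$. Problem~4.6 of \cite{AF} asks whether, on this fan, an $f$-expanding arc exists exactly when some element of $E(X,f)^*$ is discontinuous.

\begin{example}\label{ex:fan}
{\em A pointwise-periodic homeomorphism of the harmonic fan that has no expanding arc, and whose Ellis remainder contains both the identity and a discontinuous function.}

Divide the legs other than the limit leg into consecutive blocks whose sizes are the odd primes $p_1<p_2<\cdots$. Write $(m,i,r)$ for the point of the $i$-th leg of the $m$-th block with radial coordinate $r\in[0,1]$, where $r=0$ at the vertex and $i$ is taken modulo $p_m$. Put $a_m(i)=\min\{i,p_m-i\}/p_m$ for $0\leq i<p_m$. Let $f$ be the identity on the limit leg, and let
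$$
f(m,i,r)=\bigl(m,\ i+1,\ r^{\exp(a_m(i+1)-a_m(i))}\bigr).
$$
The exponents tend to $1$ uniformly as $m\to\infty$, so $f$ is a homeomorphism. On the $m$-th block, $f^{p_m}$ is the identity. Thus $f$ is pointwise-periodic, and $f^{k!}$ converges pointwise to the identity.

If $J\subseteq f^n[J]$, then $f^{-n}[J]\subseteq J$. Since all orbits are finite, equality holds. So there is no expanding arc.

By the Chinese remainder theorem, there is a nonprincipal ultrafilter $u$ that contains each of the sets $\{n\mid n\equiv(p_m-1)/2 \pmod{p_m}\}$. The radial coordinate of $f^u(m,0,1/2)$ tends to $2^{-\sqrt e}$ as $m\to\infty$, whereas $f^u$ is the identity on the limit leg. Hence $f^u$ is discontinuous. In particular, $f$ is not equicontinuous.
\end{example}

\subsection{Plane continua and other spaces}

\begin{example}\label{ex:plane}
{\em The scope of part \emph{(B)}.}

The twist $z\mapsto ze^{2\pi i|z|}$ of the closed unit disc is distal. Its fixed point set consists of the centre and the boundary circle, so the connectedness in part (A) has no analogue in part (B).

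On a $5$-od, take a homeomorphism of order $6$ that permutes the legs as $(1\,2)(3\,4\,5)$. It neither preserves nor reverses any cyclic order of the legs. So it does not extend to a homeomorphism of the plane under any embedding. Thus distal maps, and even periodic ones, need not satisfy the hypotheses of \cite{CL,Bell}.
\end{example}

Part (A) fails for the wider class of one-dimensional hereditarily unicoherent continua: a nontrivial translation of a solenoid is distal and has no fixed point. We end with two possible extensions that our method does not reach.

\begin{problem}
Does every distal group of homeomorphisms of a nonseparating plane continuum have a common fixed point?
\end{problem}

The main obstacle is an invariant lake, which for a single map is handled by Brouwer's theorem.

By Corollary~\ref{cor:maps}, a fixed-point-free map of a tree-like continuum has two distinct points in $\bigcap_m f^m[X]$ whose orbits come arbitrarily close at equal times. Such a pair is a \emph{Li--Yorke pair} if the distance between the orbits does not tend to zero.

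\begin{problem}
Does every fixed-point-free map of a tree-like continuum have a Li--Yorke pair?
\end{problem}

Lemma~\ref{lem:finite} fails for systems that merely have no Li--Yorke pair, as Sturmian subshifts show, so a different argument would be needed.

\begin{thebibliography}{99}

\bibitem{AF} G. Acosta and D. Fern\'andez-Bret\'on, \emph{Equicontinuous mappings on finite trees}, arXiv:2006.00188.

\bibitem{Auslander} J. Auslander, \emph{Minimal Flows and Their Extensions}, North-Holland, Amsterdam, 1988.

\bibitem{AGW} J. Auslander, E. Glasner and B. Weiss, \emph{On recurrence in zero dimensional flows}, Forum Math. 19 (2007), 107--114.

\bibitem{Bell} H. Bell, \emph{A fixed point theorem for plane homeomorphisms}, Fund. Math. 100 (1978), 119--128.

\bibitem{Bellamy} D. P. Bellamy, \emph{A tree-like continuum without the fixed-point property}, Houston J. Math. 6 (1980), 1--13.

\bibitem{Bing} R. H. Bing, \emph{The elusive fixed point property}, Amer. Math. Monthly 76 (1969), 119--132.

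\bibitem{BFMOT} A. M. Blokh, R. J. Fokkink, J. C. Mayer, L. G. Oversteegen and E. D. Tymchatyn, \emph{Fixed point theorems for plane continua with applications}, Mem. Amer. Math. Soc. 224 (2013), no. 1053.

\bibitem{Boronski} J. P. Boro\'nski, \emph{A note on fixed points of abelian actions in dimension one}, arXiv:1809.01195.

\bibitem{CL} M. L. Cartwright and J. E. Littlewood, \emph{Some fixed point theorems}, Ann. of Math. 54 (1951), 1--37.

\bibitem{CC} J. H. Case and R. E. Chamberlin, \emph{Characterizations of tree-like continua}, Pacific J. Math. 10 (1960), 73--84.

\bibitem{Culler} M. Culler, \emph{Finite groups of outer automorphisms of a free group}, in: Contributions to Group Theory, Contemp. Math. 33, Amer. Math. Soc., 1984, 197--207.

\bibitem{Fort} M. K. Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen 2 (1951), 100--102.

\bibitem{Franks} J. Franks, \emph{A new proof of the Brouwer plane translation theorem}, Ergodic Theory Dynam. Systems 12 (1992), 217--226.

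\bibitem{FM} J. B. Fugate and T. B. McLean, \emph{Compact groups of homeomorphisms on tree-like continua}, Trans. Amer. Math. Soc. 267 (1981), 609--620.

\bibitem{FMo} J. B. Fugate and L. Mohler, \emph{A note on fixed points in tree-like continua}, Topology Proc. 2 (1977), 457--460.

\bibitem{Furstenberg} H. Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. 85 (1963), 477--515.

\bibitem{Hahn} F. Hahn, \emph{A fixed-point theorem}, Math. Systems Theory 1 (1967), 55--57.

\bibitem{Manka} R. Ma\'nka, \emph{Association and fixed points}, Fund. Math. 91 (1976), 105--121.

\bibitem{McLean} T. B. McLean, \emph{Confluent images of tree-like curves are tree-like}, Duke Math. J. 39 (1972), 465--473.

\bibitem{MW} D. McMahon and T. S. Wu, \emph{On the connectedness of homomorphisms in topological dynamics}, Trans. Amer. Math. Soc. 217 (1976), 257--270.

\bibitem{Montgomery} D. Montgomery, \emph{Pointwise periodic homeomorphisms}, Amer. J. Math. 59 (1937), 118--120.

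\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{ShiYe} E. Shi and X. Ye, \emph{Periodic points for amenable group actions on uniquely arcwise connected continua}, arXiv:1710.03411.

\bibitem{Vejnar} B. Vejnar, \emph{Every continuous action of a compact group on a uniquely arcwise connected continuum has a fixed point}, arXiv:1709.00852.

\end{thebibliography}

\end{document}
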